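\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\As}{\mathcal A_{\rm sa}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Or}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Thompson's exponential formulas in $C^*$-algebras from Kashiwara-Vergne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Hermitian matrices $x,y$ one has $e^{ix}e^{iy}=e^{i(uxu^*+vyv^*)}$ with suitable unitaries $u,v$. A companion formula for $e^{x/2}e^ye^{x/2}$ says that the additive and multiplicative Horn problems are equivalent. For operators, these formulas were known near zero, or in approximate or stabilized form for special algebras.

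We prove the companion formula exactly, for all self-adjoint elements of every unital $C^*$-algebra. We prove the unitary formula in the same generality when the diameters of the two spectra add up to less than $2\pi$, and we show that this bound is optimal. Above it, the formula fails even for compact operators, which answers a question of Antezana, Larotonda and Varela. The proofs use a non-formal version of the reduction of the first Kashiwara-Vergne equation to a linear equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Motivation: exponential formulas}

Let $x$ and $y$ be Hermitian matrices of the same size. Thompson \cite{Th} showed that there are unitary matrices $u,v$ with
\begin{equation}\label{eq:unitary}
e^{ix}e^{iy}=e^{i(uxu^*+vyv^*)}.
\end{equation}
His argument depends on Horn's description of the eigenvalues of a sum, which was established later in \cite{Kl1}, \cite{KT}. So and Thompson \cite{ST} conjectured that, with other unitaries,
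\begin{equation}\label{eq:positive}
e^{x/2}e^{y}e^{x/2}=e^{uxu^*+vyv^*}.
\end{equation}
This follows \cite{So} from Klyachko's proof \cite{Kl2} of Thompson's conjecture: the logarithms of the singular values of a product obey the same constraints as the eigenvalues of a sum. A symplectic proof is given in \cite{AMW}, and real groups are treated in \cite{KLM}, \cite{EL}.

Both formulas make sense in any unital $C^*$-algebra. There, however, unitary orbits need not be closed and are not determined by eigenvalues, so eigenvalue inequalities do not produce $u$ and $v$. In general there is also no trace with which to build a symplectic form.

The problem of extending \eqref{eq:unitary} to infinite dimensions was taken up by Antezana, Larotonda and Varela \cite{ALV}. They obtained \eqref{eq:unitary} up to an arbitrarily small error for compact operators and for Connes embeddable ${\rm II}_1$ factors. For compact operators they also obtained an exact formula after replacing $x,y$ by $wxw^*,wyw^*$, where $w$ is an isometry. They left open whether $w$ is needed. In finite von Neumann algebras, the additive and multiplicative Horn inequalities were established in \cite{BCDLT} and \cite{BCDL}; these concern spectral distributions rather than unitary orbits. For general $C^*$-algebras, the closest result known to us is due to Robert \cite[Theorem 5.2]{Rob}. He used Rouvi\`ere's treatment \cite{Rou} of the first Kashiwara-Vergne equation to get an exact formula of this type in a small neighbourhood of zero.

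We prove the following statements. In the first two, the algebra is an arbitrary unital $C^*$-algebra, and $\diam(x)$ is the diameter of the spectrum of $x$.

\begin{itemize}
\item Formula \eqref{eq:positive} holds for all self-adjoint $x,y$. Formula \eqref{eq:unitary} holds if
\begin{equation}\label{eq:bound}
\diam(x)+\diam(y)<2\pi .
\end{equation}
The unitaries belong to $C^*(1,x,y)$ (Theorem \ref{thm:formulas}).
\item Thompson's conjecture holds for unitary orbits, with any number of factors. Its analogue for products of unitaries $e^{ix_j}$ holds if $\sum_j\|x_j\|<2\pi$ (Theorem \ref{thm:polygons}). For triangles, the additive and multiplicative solution spaces are analytically isomorphic (Theorem \ref{thm:flow}).
\item The bound \eqref{eq:bound} is optimal. Whenever $\alpha,\beta>0$ and $\alpha+\beta>2\pi$, formula \eqref{eq:unitary} fails for some positive compact operators with $\|x\|\le\alpha$ and $\|y\|\le\beta$. In particular, the isometry in \cite{ALV} cannot be removed (Theorem \ref{thm:compact}).
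\end{itemize}

Our method has a formal parallel in the work of Alekseev, Naef, Xu and Zhu \cite{ANXZ}. At the level of formal series, Thompson's formulas ask for a tangential automorphism $g$ of the free Lie algebra with
\begin{equation}\label{eq:KV}
g(X+Y)=\log(e^Xe^Y).
\end{equation}
In \cite{ANXZ}, a bijective cocycle turns this non-linear equation into a linear descent equation for a universal one-form. Such a form is just a pair of coefficients, so it makes sense without a trace. We solve a formally equivalent linear equation on a large domain in a $C^*$-algebra and convert the solution into a tangential vector field. The flow of this field preserves three norms, and these norms control the size of the field. Hence the flow cannot blow up.

The use of a scaling flow goes back to Kashiwara and Vergne \cite{KV}. In finite dimensions, related flows were integrated by Rouvi\`ere \cite{Rou} for symmetric spaces and in \cite{AMW} for Poisson actions. What we add is the global control in operator norm, the optimal range, and the counterexamples. Horn's conjecture is not used.

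Section 2 constructs the one-form and the vector field. Section 3 integrates the field and derives the exponential formulas. Section 4 contains the counterexamples.

\section{Universal calculus for $C^*$-algebras}

\subsection{One-forms and the first Kashiwara-Vergne equation}

We recall the formal picture from \cite[Section 3]{ANXZ}, based on the calculus of Kontsevich \cite{Ko}. It parallels the constructions below, whose proofs will be given in full.

A pair $(k,l)$ of Lie series in $X,Y$ defines the tangential derivation $X\mapsto[k,X]$, $Y\mapsto[l,Y]$. A universal one-form is an expression $\omega=\langle a,dX\rangle+\langle b,dY\rangle$. Put
\begin{equation}\label{eq:mu}
\mu(\omega)=[X,a]+[Y,b].
\end{equation}
By Drinfeld's lemma, $\mu(\omega)=0$ exactly when $\omega$ is closed. The cocycle
$$
c(k,l)=\langle X,dk\rangle+\langle Y,dl\rangle
$$
of \cite{ANXZ} integrates to a bijection $C$ from tangential automorphisms to one-forms. Modulo exact forms, $c(k,l)$ equals $-\langle k,dX\rangle-\langle l,dY\rangle$. Thus $\mu(c(k,l))$ is the variation of $X+Y$, and $\mu(C(g))=g(X+Y)-X-Y$. So \eqref{eq:KV} is equivalent to
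\begin{equation}\label{eq:linear}
\mu(\omega)=\log(e^Xe^Y)-X-Y
\end{equation}
for $\omega=C(g)$. Like the descent equation, this linear equation prescribes $d\omega$. It also appears in \cite{AT}.

\subsection{From free Lie algebras to $C^*$-algebras}

From now on $\A$ is a unital $C^*$-algebra, $\As$ is its self-adjoint part and $U$ is its unitary group. At a point $(X,Y)\in\A^2$, a \emph{one-form} is a pair $(a,b)\in\A^2$, and $\mu(a,b)$ is given by \eqref{eq:mu}. We write $\xi=\ad X$ and $\eta=\ad Y$. A parameter $\kappa\in\{1,i\}$ allows us to treat \eqref{eq:positive} and \eqref{eq:unitary} together.

Let $S=\{\lambda\in\mathbb C:|{\rm Im}\,\lambda|<\pi\}$. If $P\in\A$ has spectrum in $S$, then $\ad P$ has spectrum in $2S$, being the difference of the commuting left and right multiplications by $P$. So $f(\ad P)$ is defined for $f$ holomorphic on $2S$, and it depends holomorphically on $P$. In particular, this applies to
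$$
\phi(w)=\frac{e^w-1}{w},\qquad \frac1{\phi(w)},\qquad \psi(w)=\frac{\phi(-w)^{-1}-1}{e^w-1}.
$$
Call $R\ge0$ \emph{admissible} if $\kappa=1$, or if $\kappa=i$ and $R<\pi$.

\begin{lem}\label{lem:bound}
Let $R$ be admissible and $f$ holomorphic on $2S$. For $P\in\kappa\As$ with $\|P\|\le R$, the norm of $f(\ad P)$ is bounded by a constant depending only on $f$, $\kappa$ and $R$.
\end{lem}

\begin{proof}
Fix a contour $\Gamma\subset S$ surrounding the segment $\kappa[-R,R]$. For $b\in\A$,
$$
f(\ad P)b=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma f(\lambda-\nu)(\lambda-P)^{-1}\,b\,(\nu-P)^{-1}\,d\lambda\,d\nu .
$$
This is clear for polynomials, and the general case follows from Runge's theorem. Since $P$ is normal, the norms of the resolvents are at most the inverse of the distance from $\Gamma$ to the segment.
\end{proof}

Let $\D\subset\A^2$ consist of the pairs $(X,Y)$ such that $X$ and $Y$ have spectrum in $S$, and the spectrum of $e^Xe^{sY}$ avoids $(-\infty,0]$ for all $s\in[0,1]$. This set is open, by upper semicontinuity of the spectrum and compactness of $[0,1]$. Using the principal logarithm, we define holomorphic functions on $\D$ by
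$$
W_s=\log(e^Xe^{sY}),\qquad G=e^{X/2}e^Ye^{X/2},\qquad Z=\log G .
$$
They satisfy $W_0=X$ and
\begin{equation}\label{eq:WZ}
W_s=e^{\xi/2}Z(X,sY).
\end{equation}
Since $G(-X,-Y)=G(X,Y)^{-1}$, we have $\D=-\D$, and $Z$ is odd.

\subsection{Solving the linear equation}

The next formula is a variant of the explicit integral in \cite{KV}. We need the fact that it is valid on all of $\D$.

\begin{lem}\label{lem:linear}
The one-form with coefficients
$$
a=\int_0^1\phi(\xi)\,e^{s\eta}\,\psi(\ad W_s)Y\,ds,\qquad
b=\int_0^1 s\,\phi(s\eta)\,\psi(\ad W_s)Y\,ds
$$
is holomorphic on $\D$ and solves \eqref{eq:linear}. That is, $\mu(a,b)=W_1-X-Y$.
\end{lem}

\begin{proof}
The formula for the differential of the exponential gives
$$
Y=e^{-W_s}\partial_se^{W_s}=\phi(-\ad W_s)\,\partial_sW_s .
$$
Therefore,
\begin{equation}\label{eq:W}
\partial_sW_s=\phi(-\ad W_s)^{-1}Y=Y+(e^{\ad W_s}-1)\,\psi(\ad W_s)Y .
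\end{equation}
On the other hand,
$$
e^{\ad W_s}-1=e^\xi e^{s\eta}-1=\xi\,\phi(\xi)e^{s\eta}+\eta\,s\,\phi(s\eta).
$$
Substitute this in \eqref{eq:W} and integrate over $s$.
\end{proof}

\subsection{From one-forms to tangential vector fields}

The formal cocycle is inverted degree by degree. Here we use, at each $(X,Y)\in\D$, the linear map $c_{X,Y}:\A^2\to\A^2$ given by
$$
c_{X,Y}(k,l)=\Big(-e^{-\xi/2}\phi(\xi)\,k,\ -\phi(-\eta)\big(l-(1-e^{-\xi/2})k\big)\Big).
$$
At the origin it is $(k,l)\mapsto(-k,-l)$, in agreement with $c$ modulo exact forms. We measure variations of $G$ by
$$
\theta(\dot X,\dot Y)=e^{-Y}e^{-X/2}\,dG(\dot X,\dot Y)\,e^{-X/2},
$$
where $dG$ is the Fr\'echet differential at $(X,Y)$.

\begin{lem}\label{lem:c}
The map $c_{X,Y}$ is a bijection, and
$$
\theta\big([k,X],[l,Y]\big)=\mu\big(c_{X,Y}(k,l)\big),\qquad
\theta\big(X,\,Y-\tfrac12[X,Y]\big)=X+Y .
$$
\end{lem}

\begin{proof}
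The inverse sends $(a,b)$ to the pair
\begin{equation}\label{eq:inverse}
k=-e^{\xi/2}\phi(\xi)^{-1}a,\qquad l=-\phi(-\eta)^{-1}b+(1-e^{-\xi/2})k .
\end{equation}
Along $([k,X],[l,Y])$, the factors $e^{X/2}$ and $e^Y$ vary by $[k,e^{X/2}]$ and $[l,e^Y]$. The Leibniz rule gives
\begin{align*}
\theta\big([k,X],[l,Y]\big)&=e^{-\eta}(e^{-\xi/2}-1)k+(e^{-\eta}-1)l+(1-e^{\xi/2})k\\
&=-(e^{\xi/2}-e^{-\xi/2})k-(1-e^{-\eta})\big(l-(1-e^{-\xi/2})k\big),
\end{align*}
which is the first identity. In the same way,
$$
\theta(X,Y)=\tfrac12e^{-\eta}X+Y+\tfrac12X .
$$
The first identity with $(k,l)=(0,X/2)$ gives $\theta(0,\frac12[X,Y])=\frac12(e^{-\eta}-1)X$. Subtracting yields the second identity.
\end{proof}

Put $\D_\kappa=\D\cap(\kappa\As)^2$. On this set $G$ is positive (if $\kappa=1$) or unitary (if $\kappa=i$), so $Z$ takes values in $\kappa\As$. Let
$$
\B_R=\big\{(X,Y)\in\D_\kappa:\ \|X\|\le R,\ \|Y\|\le R,\ \|Z(X,sY)\|\le R\text{ for }s\in[0,1]\big\}.
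$$
We call a construction \emph{natural} if it commutes with all unital $*$-homomorphisms, linear or conjugate-linear.

\begin{pro}\label{pro:field}
There are even, natural, real analytic maps $k,l:\D_\kappa\to i\As$ such that
\begin{equation}\label{eq:field}
dZ\big(X+[k,X],\,Y+[l,Y]\big)=Z .
\end{equation}
For each admissible $R$ there is a constant $M_R$, independent of $\A$, with
\begin{equation}\label{eq:estimate}
\|k\|+\|l\|\le M_R\,(\|X\|+\|Y\|)\qquad\text{on }\B_R .
\end{equation}
\end{pro}

\begin{proof}
Take $(a,b)$ from Lemma \ref{lem:linear} and put
$$
(k',l')=c_{X,Y}^{-1}(a,b)-(0,X/2).
$$
By Lemma \ref{lem:c}, the value of $\theta$ on $(X+[k',X],Y+[l',Y])$ is $X+Y+\mu(a,b)=W_1$. By \eqref{eq:WZ}, the value of $dG$ on this vector is $GZ$. As $GZ$ commutes with $G$, the differential of the logarithm sends it to $Z$. So $(k',l')$ solves \eqref{eq:field} on $\D$.

Since $Z$ is odd, $(k',l')(-X,-Y)$ also solves \eqref{eq:field} at the point $(X,Y)$. Hence the even part $(k'',l'')$ of $(k',l')$ is a solution. On $\D_\kappa$, let $k,l$ be the skew-adjoint parts of $k'',l''$. The map $dZ$ is complex linear and sends $(\kappa\As)^2$ to $\kappa\As$. Commutators with skew-adjoint elements preserve $\kappa\As$, while commutators with self-adjoint elements send it to $i\kappa\As$. Projecting the equation for $(k'',l'')$ to the first summand of $\A=\kappa\As\oplus i\kappa\As$ gives \eqref{eq:field}.

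Unital $*$-homomorphisms preserve $\D$ and commute with these formulas. This includes the conjugate-linear ones, since all the functions used are real on the real axis.

Finally, \eqref{eq:WZ} gives
$$
\psi(\ad W_s)=e^{\xi/2}\,\psi\big(\ad Z(X,sY)\big)\,e^{-\xi/2}.
$$
By Lemma \ref{lem:bound}, every operator appearing in Lemma \ref{lem:linear} and in \eqref{eq:inverse} is therefore uniformly bounded on $\B_R$. This proves \eqref{eq:estimate} for $(k',l')$. Since $\B_R=-\B_R$, it holds for $(k,l)$ as well.
\end{proof}

\section{The Kashiwara-Vergne flow}

\subsection{Triangles}

For $0<t\le1$, let $T_t$ be the set of triples $(x,y,z)\in\As^3$ with
$$
e^{t\kappa x/2}e^{t\kappa y}e^{t\kappa x/2}=e^{t\kappa z}.
$$
Let $T_0$ be the set of triples with $x+y=z$. When $\kappa=i$, we require in addition, for every $t\in[0,1]$, that the \emph{perimeter}
$$
r=\|x\|+\|y\|+\|z\|
$$
be less than $2\pi$. When $\kappa=1$ there is no restriction.

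For $g\in U$, let $|g|\in[0,\pi]$ be the maximum of $|\arg\lambda|$ over the spectrum of $g$. In a faithful representation, the spectral theorem gives $\cos|g|=\inf{\rm Re}\langle gf,f\rangle$, where $f$ runs over unit vectors. So $|g|$ is the supremum of the spherical distances from $f$ to $gf$. It follows that $|gg'|\le|g|+|g'|$. Also, $|g|$ is invariant under inversion and unitary conjugation. For $h\in\As$ with $\|h\|\le2\pi$ we have
\begin{equation}\label{eq:length}
\min\big(\|h\|,\,2\pi-\|h\|\big)\le|e^{ih}|\le\|h\|,
\end{equation}
because one of the numbers $\pm\|h\|$ lies in the spectrum of $h$.

The next lemma says that the perimeter alone controls the estimate \eqref{eq:estimate}.

\begin{lem}\label{lem:triangle}
Let $0<t\le1$, and let $(x,y,z)\in T_t$ have perimeter $r$. Put $R=r$ if $\kappa=1$, and $R=r/2$ if $\kappa=i$. Then $R$ is admissible, $(t\kappa x,t\kappa y)\in\B_R$, and $Z(t\kappa x,t\kappa y)=t\kappa z$.
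\end{lem}

\begin{proof}
Replacing the triple by $(tx,ty,tz)$, we may assume $t=1$. For $\kappa=1$, the claims follow from the inequalities $e^{-r}\le e^{x/2}e^{sy}e^{x/2}\le e^r$.

Let $\kappa=i$. The unitary $e^{ix}e^{iy}$ is conjugate to $e^{iz}$. So each $h\in\{x,y,z\}$ satisfies
$$
|e^{ih}|\le r-\|h\|<2\pi-\|h\| .
$$
By \eqref{eq:length}, this forces $\|h\|\le r-\|h\|$, that is, $\|h\|\le r/2<\pi$. For $s\in[0,1]$ we have the two bounds
$$
|e^{ix}e^{isy}|\le\|x\|+s\|y\|,\qquad
|e^{ix}e^{isy}|=|e^{ix}e^{iy}e^{-i(1-s)y}|\le\|z\|+(1-s)\|y\| .
$$
Their average is $r/2$. Hence $(ix,iy)\in\D$ and $\|Z(ix,isy)\|\le r/2$. Since $\|z\|<\pi$, the principal logarithm of $e^{iz}$ is $iz$.
\end{proof}

\subsection{Integrating the vector field}

The set
$$
\mathcal V=\{(t,x,y)\in\mathbb R\times\As^2:\ (t\kappa x,t\kappa y)\in\D\}
$$
is open and contains $\{0\}\times\As^2$. The functions $Z,k,l$ vanish at the origin. Hence
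$$
Z_t(x,y)=\frac{Z(t\kappa x,t\kappa y)}{t\kappa},\quad
k_t(x,y)=\frac{k(t\kappa x,t\kappa y)}{t},\quad
l_t(x,y)=\frac{l(t\kappa x,t\kappa y)}{t}
$$
extend to real analytic functions on $\mathcal V$, and $Z_0(x,y)=x+y$. By Lemma \ref{lem:triangle}, $T_t$ is the graph of $Z_t$ over an open subset of $\As^2$. This makes it a real analytic Banach manifold.

\begin{thm}\label{thm:flow}
Let $\A$ be a unital $C^*$-algebra and $\kappa\in\{1,i\}$. There are even, natural, real analytic maps $u,v$ from $T_1$ to the identity component of $U$ such that
$$
(x,y,z)\longmapsto(uxu^*,\,vyv^*,\,z)
$$
is a real analytic diffeomorphism of $T_1$ onto $T_0$. The unitaries $u,v$ belong to $C^*(1,x,y)$.
\end{thm}

\begin{proof}
Let $t_0\in\{0,1\}$ and $(x,y,z)\in T_{t_0}$. Consider on $\mathcal V$ the differential equation
\begin{equation}\label{eq:ode}
\dot x_t=[k_t(x_t,y_t),x_t],\qquad \dot y_t=[l_t(x_t,y_t),y_t],
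\end{equation}
with initial value $(x,y)$ at time $t_0$. Let $I\subset[0,1]$ be the maximal interval of existence. On $I$, solve the linear equations
$$
\dot u_t=k_t(x_t,y_t)u_t,\qquad \dot v_t=l_t(x_t,y_t)v_t,\qquad u_{t_0}=v_{t_0}=1 .
$$
Their coefficients are skew-adjoint, so $u_t$ and $v_t$ are unitary. We have $x_t=u_txu_t^*$ and $y_t=v_tyv_t^*$. In particular, $\|x_t\|$ and $\|y_t\|$ are constant.

Put $X_t=t\kappa x_t$ and $Y_t=t\kappa y_t$. For $t>0$, equation \eqref{eq:ode} reads
$$
t\dot X_t=X_t+[k(X_t,Y_t),X_t],\qquad t\dot Y_t=Y_t+[l(X_t,Y_t),Y_t].
$$
By \eqref{eq:field}, $t\frac{d}{dt}Z(X_t,Y_t)=Z(X_t,Y_t)$. So $Z_t(x_t,y_t)$ is constant for $t>0$, and by continuity it equals $z$ on all of $I$. Thus $(x_t,y_t,z)$ belongs to $T_t$ and has constant perimeter $r$. Lemma \ref{lem:triangle} and \eqref{eq:estimate} now give
$$
\|k_t(x_t,y_t)\|+\|l_t(x_t,y_t)\|\le M_R\,r\qquad(t\in I).
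$$

It follows that $(x_t,y_t)$ is Lipschitz in $t$. So it has a norm limit $(x_*,y_*)$ at each endpoint $t_*$ of $I$. If $t_*=0$, then $(t_*,x_*,y_*)\in\mathcal V$. If $t_*>0$, then $(x_*,y_*,z)$ satisfies the equation of $T_{t_*}$ and has perimeter $r$, and Lemma \ref{lem:triangle} again gives $(t_*,x_*,y_*)\in\mathcal V$. In both cases the solution continues through $t_*$. Hence $I=[0,1]$.

The flows from time $1$ to time $0$ and from time $0$ to time $1$ are therefore mutually inverse maps between $T_1$ and $T_0$. Take $t_0=1$ and put $u=u_0$, $v=v_0$. Solutions of analytic differential equations in Banach spaces depend analytically on their initial values, so all these maps are real analytic.

By Proposition \ref{pro:field}, $k_t$ and $l_t$ are even and natural. (For $\kappa=i$, a conjugate-linear homomorphism changes the sign of $\kappa$, and evenness absorbs this sign.) By uniqueness of solutions, $u$ and $v$ are even and natural. Finally, $z=Z_1(x,y)$ lies in $C^*(1,x,y)$, and naturality for the inclusion of this subalgebra gives the last claim.
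\end{proof}

\begin{example}
Let $p\in\A$ be a projection, and suppose that $x,y$ anticommute with $2p-1$. Apply naturality to conjugation by $2p-1$, and use evenness. This shows that $u,v$ commute with $p$. So Theorem \ref{thm:flow} restricts to the Grassmannian of $\A$ when $\kappa=i$, and to its non-compact dual when $\kappa=1$. In the same way, conjugate-linear automorphisms give real and quaternionic versions.
\end{example}

\begin{rmk}
More generally, let $\g\subset\A$ be a closed real Lie subalgebra stable under $*$, and let $\kappa x,\kappa y\in\g$. By Runge's theorem, the functions used in Section 2 are locally uniform limits of real polynomials on $2S$. So the operators $f(\ad P)$ occurring there preserve $\g$ when $P\in\g$. Equation \eqref{eq:W} shows that $W_s\in\g$ whenever $X,Y\in\g$, and then $k,l\in\g$. Hence the flow stays in $\kappa^{-1}\g$, and $u,v$ lie in the closed group generated by $\exp(\g\cap i\As)$.
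\end{rmk}

\begin{rmk}
For admissible $R$, the maps $u,v$ are Lipschitz on the set $\|x\|+\|y\|\le R$, with a constant independent of $\A$. Otherwise their differentials would be unbounded along a sequence of such pairs $(x_n,y_n)$ in algebras $\A_n$. By naturality, these differentials are the components of a single bounded differential in the product $\prod_n\A_n$, a contradiction. For matrices, the constant is thus independent of the size.
\end{rmk}

\subsection{Exponential formulas and Horn problems}

\begin{thm}\label{thm:formulas}
Let $x,y$ be self-adjoint elements of a unital $C^*$-algebra.
\begin{enumerate}
\item[(a)] There are unitaries $u,v\in C^*(1,x,y)$ with $e^{x/2}e^ye^{x/2}=e^{uxu^*+vyv^*}$.
\item[(b)] If $\diam(x)+\diam(y)<2\pi$, there are unitaries $u,v\in C^*(1,x,y)$ with $e^{ix}e^{iy}=e^{i(uxu^*+vyv^*)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Theorem \ref{thm:flow} with $\kappa=1$. Part (b) is unchanged when real scalars are added to $x$ and $y$, so we may assume $\|x\|+\|y\|<\pi$. By subadditivity of $|\cdot|$, we can write $e^{ix/2}e^{iy}e^{ix/2}=e^{iz}$ with $\|z\|\le\|x\|+\|y\|$. The triple $(x,y,z)$ has perimeter less than $2\pi$, so Theorem \ref{thm:flow} gives $z=uxu^*+vyv^*$. It remains to multiply $u$ and $v$ on the left by $e^{ix/2}$.
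\end{proof}

The equivalence of the first two conditions in the next theorem is Thompson's conjecture for $C^*$-algebras.

\begin{thm}\label{thm:polygons}
For $x_1,\dots,x_n\in\As$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u_1x_1u_1^*+\dots+u_nx_nu_n^*=0$ for some $u_j\in U$;
\item[(b)] $g_1\cdots g_n=1$ for some invertible $g_j\in\A$ with $g_jg_j^*$ unitarily conjugate to $e^{x_j}$.
\end{enumerate}
If $\|x_1\|+\dots+\|x_n\|<2\pi$, they are also equivalent to
\begin{enumerate}
\item[(c)] $g_1\cdots g_n=1$ for some $g_j$ unitarily conjugate to $e^{ix_j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Or(x)$ be the unitary orbit of $x$. Put $\Or_1(x)=Ue^{x/2}U$ and $\Or_i(x)=\exp(i\Or(x))$. By polar decomposition, an invertible $g$ lies in $\Or_1(x)$ exactly when $gg^*$ is unitarily conjugate to $e^x$. We claim that
\begin{equation}\label{eq:orbits}
\Or(z)\subset\Or(x)+\Or(y)\iff\Or_\kappa(z)\subset\Or_\kappa(x)\,\Or_\kappa(y),
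\end{equation}
provided that $\|x\|+\|y\|+\|z\|<2\pi$ when $\kappa=i$.

The left side says that $\Or(x)\times\Or(y)\times\Or(z)$ meets $T_0$. The right side says that it meets $T_1$. For $\kappa=i$, this is because $e^{ix}e^{iy}$ is conjugate to $e^{ix/2}e^{iy}e^{ix/2}$. For $\kappa=1$, it is because $g=e^{x/2}we^{y/2}$ with $w\in U$ satisfies $gg^*=e^{x/2}e^{wyw^*}e^{x/2}$. So \eqref{eq:orbits} follows from Theorem \ref{thm:flow}.

We now use induction on $n$, the case $n=1$ being clear. Condition (a) holds if and only if there is $z\in\As$ such that $\Or(z)\subset\Or(x_1)+\Or(x_2)$ and $(z,x_3,\dots,x_n)$ satisfies (a). Condition (b) has the same description in terms of $\Or_1$. By \eqref{eq:orbits}, (a) and (b) are equivalent.

Suppose that $\sum_j\|x_j\|<2\pi$, and put
$$
m=\min\big(\|x_1\|+\|x_2\|,\ \|x_3\|+\dots+\|x_n\|\big)<\pi .
$$
Under (a), the element $z=u_1x_1u_1^*+u_2x_2u_2^*$ has norm at most $m$. Under (c), we have $|g_1g_2|\le m$, so $g_1g_2=e^{iz}$ with $\|z\|\le m$. In either case, each of the tuples $(x_1,x_2,z)$ and $(z,x_3,\dots,x_n)$ has sum of norms less than $2\pi$. Applying \eqref{eq:orbits} to the first and the induction hypothesis to the second proves that (a) and (c) are equivalent.
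\end{proof}

The scalars $x_j=2\pi/n$ satisfy (c) but not (a), so the bound in Theorem \ref{thm:polygons} is optimal.

\section{Beyond the bound $2\pi$}

\subsection{Compact operators}

Commuting elements always satisfy \eqref{eq:unitary}, so the optimality of \eqref{eq:bound} requires a different example. We construct a rank one perturbation in which one eigenvalue of $e^{ix}e^{iy}$ travels around the circle and disappears into the essential spectrum.

\begin{thm}\label{thm:compact}
Let $\alpha,\beta>0$ and $\alpha+\beta>2\pi$. There are a positive trace class operator $x$ and a positive rank one operator $y$ on $\ell^2$, with $\|x\|\le\alpha$ and $\|y\|\le\beta$, such that no unitary operators $u,v$ on $\ell^2$ satisfy \eqref{eq:unitary}.
\end{thm}

\begin{proof}
Decreasing $\alpha$ and $\beta$, we may assume that both are less than $2\pi$. Put $\delta=2\pi-\beta$, so that $0<\delta<\alpha$. For $0<\tau<1$, define positive numbers by
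$$
\lambda_1=\alpha,\quad p_1^2=1-\tau,\qquad
\lambda_n=2^{-n}\delta,\quad p_n^2=12\,\tau\,4^{-n}\quad(n\ge2).
$$
Then $p=(p_n)$ is a unit vector. The series $\sum p_n^2\cot(\lambda_n/2)$ converges, and
$$
\cot(\lambda_1/2)<\cot(\delta/2)<\cot(\lambda_n/2)\qquad(n\ge2).
$$
So we can choose $\tau$ with
\begin{equation}\label{eq:tau}
\sum_np_n^2\cot\frac{\lambda_n}2=\cot\frac\delta2=-\cot\frac\beta2 .
\end{equation}
Let $x={\rm diag}(\lambda_n)$, $y=\beta\langle\cdot,p\rangle p$ and $g=e^{ix}e^{iy}$.

We first locate the eigenvalues of $g$. Let $gf=e^{is}f$ with $f\ne0$ and $0\le s<2\pi$. Since $e^{iy}=1+(e^{i\beta}-1)\langle\cdot,p\rangle p$, we have
$$
(e^{i(s-\lambda_n)}-1)f_n=(e^{i\beta}-1)\langle f,p\rangle\,p_n\qquad(n\ge1).
$$
If $\langle f,p\rangle=0$, then $f$ has exactly one non-zero coordinate, which is impossible because all $p_n\neq0$. Hence $\langle f,p\rangle\neq0$, the number $s$ differs from every $\lambda_n$, and $f$ is proportional to the sequence $p_n/(e^{i(s-\lambda_n)}-1)$. In particular, the eigenvalue is simple. The value $s=0$ is excluded: $p_n/\lambda_n$ is constant for $n\ge2$, so the sequence would not be square summable.

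Pairing $f$ with $p$ and using $(e^{iw}-1)^{-1}=-\frac12-\frac i2\cot\frac w2$, we obtain
$$
F(s):=\sum_np_n^2\cot\frac{s-\lambda_n}2=\cot\frac\beta2 .
$$
For $\lambda_1<s<2\pi$, the $n$-th term is greater than $-p_n^2\cot(\lambda_n/2)$. By \eqref{eq:tau}, there is no solution in this interval. On each interval $J_n=(\lambda_{n+1},\lambda_n)$, the function $F$ is strictly decreasing. We have proved:
\begin{itemize}
\item[$(*)$] every eigenvalue of $g$ is simple and lies in one of the arcs $\exp(iJ_n)$, and each of these arcs contains at most one eigenvalue.
\end{itemize}

Now suppose that \eqref{eq:unitary} holds. Then $g$ is unitarily equivalent to $e^{iz}$, where $z=x+\beta\langle\cdot,q\rangle q$ and $q=u^*vp$. If some $q_n$ vanished, $e^{i\lambda_n}$ would be an eigenvalue of $g$, contrary to $(*)$. So all $q_n\ne0$. Consider the function
$$
H(s)=\beta\sum_n\frac{|q_n|^2}{s-\lambda_n}.
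$$
It decreases from $+\infty$ to $-\infty$ on each $J_n$, and from $+\infty$ to $0$ on $J_0=(\lambda_1,\infty)$. For each $n\ge0$, let $s_n\in J_n$ satisfy $H(s_n)=1$. Then $s_n$ is an eigenvalue of $z$, with eigenvector $(s_n-x)^{-1}q$.

By $(*)$, the eigenvalue $e^{is_0}$ lies in $\exp(iJ_n)$ for some $n\ge1$, and it must equal $e^{is_n}$. Since $s_0\ne s_n$, this eigenvalue of $e^{iz}$ has multiplicity at least two. This contradicts $(*)$.
\end{proof}

By \cite{ALV}, the same pair does satisfy \eqref{eq:unitary} after it is extended by zero to a larger Hilbert space. The enlargement is therefore necessary.

\subsection{The borderline case}

\begin{thm}\label{thm:sharp}
Let $\alpha,\beta>0$. Formula \eqref{eq:unitary} holds in every unital $C^*$-algebra, for all self-adjoint $x,y$ with $\diam(x)\le\alpha$ and $\diam(y)\le\beta$, if and only if $\alpha+\beta<2\pi$.
\end{thm}

\begin{proof}
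By Theorem \ref{thm:formulas}, it suffices to give a counterexample when $\alpha+\beta=2\pi$. Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. In $\A=C([-1,1],M_2(\mathbb C))$, put
$$
x(t)=\tfrac\alpha2\,\sigma_3,\qquad y(t)=\tfrac\beta2\,(\cos t\,\sigma_3+\sin t\,\sigma_1),\qquad g=e^{ix}e^{iy}.
$$
Then $g(0)=-1$. The function $h=(g-g^*)/2i$ satisfies
$$
h(0)=0,\qquad h'(0)=\sin(\beta/2)\,e^{i\alpha\sigma_3/2}\sigma_1\ne0 .
$$
Suppose that $g=e^{iz}$ with $z=uxu^*+vyv^*$. Then $z(t)$ is continuous and traceless, $\|z(t)\|\le\pi$, and $z(0)\ne0$. For such a matrix, $h(t)=\sin z(t)$ is a non-negative multiple of $z(t)$. Hence $z(t)/\|z(t)\|=h(t)/\|h(t)\|$ for small $t\ne0$. The right side has opposite limits as $t\to0^+$ and $t\to0^-$, which contradicts the continuity of $z$.
\end{proof}

\begin{rmk}
Particular algebras can allow a larger range, as Thompson's theorem for matrices shows. We do not decide whether \eqref{eq:unitary} holds exactly for all pairs in a ${\rm II}_1$ factor, or for all compact pairs with $\|x\|,\|y\|\le\pi$.
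\end{rmk}

\begin{thebibliography}{99}

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier 51 (2001).

\bibitem{ANXZ} A. Alekseev, F. Naef, X. Xu, C. Zhu, \emph{Chern-Simons, Wess-Zumino and other cocycles from Kashiwara-Vergne and associators}, Lett. Math. Phys. 108 (2018).

\bibitem{AT} A. Alekseev, C. Torossian, \emph{On triviality of the Kashiwara-Vergne problem for quadratic Lie algebras}, C. R. Math. Acad. Sci. Paris 347 (2009).

\bibitem{ALV} J. Antezana, G. Larotonda, A. Varela, \emph{Thompson-type formulae}, J. Funct. Anal. 262 (2012); arXiv:1107.0348.

\bibitem{BCDL} H. Bercovici, B. Collins, K. Dykema, W. S. Li, \emph{Characterization of singular numbers of products of operators in matrix algebras and finite von Neumann algebras}, Bull. Sci. Math. 139 (2015); arXiv:1306.6434.

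\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010).

\bibitem{EL} S. Evens, J.-H. Lu, \emph{Thompson's conjecture for real semisimple Lie groups}, in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005.

\bibitem{KLM} M. Kapovich, B. Leeb, J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

\bibitem{KV} M. Kashiwara, M. Vergne, \emph{The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent. Math. 47 (1978).

\bibitem{Kl1} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).

\bibitem{Kl2} A. Klyachko, \emph{Random walks on symmetric spaces and inequalities for matrix spectra}, Linear Algebra Appl. 319 (2000).

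\bibitem{KT} A. Knutson, T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

\bibitem{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{Rob} L. Robert, \emph{Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, J. Reine Angew. Math. 756 (2019); arXiv:1603.01884.

\bibitem{Rou} F. Rouvi\`ere, \emph{Symmetric spaces and the Kashiwara-Vergne method}, Lecture Notes in Math. 2115, Springer, 2014.

\bibitem{So} W. So, \emph{The high road to an exponential formula}, Linear Algebra Appl. 379 (2004).

\bibitem{ST} W. So, R. C. Thompson, \emph{Products of exponentials of Hermitian and complex symmetric matrices}, Linear and Multilinear Algebra 29 (1991).

\bibitem{Th} R. C. Thompson, \emph{Proof of a conjectured exponential formula}, Linear and Multilinear Algebra 19 (1986).

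\end{thebibliography}

\end{document}
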